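\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\Ft}{\mathcal{F}^{(\mathrm{t})}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Xg}{X_{\mathrm{good}}}
\newcommand{\Xf}{X_{\mathrm{fix}}}
\newcommand{\Xs}{X_{\mathrm{split}}}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}

\title{A short proof of the boundary amenability of $\Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

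\begin{document}
\maketitle

\begin{flushright}
\emph{To see a World in a Grain of Sand}

William Blake
\end{flushright}

\begin{abstract}
We give a short proof of the theorem of Bestvina, Guirardel and Horbez that $\Out(F_N)$ is boundary amenable, in its general form for free products of countable boundary amenable groups. The almost equivariant measures are obtained by shrinking an arc of an $\bbR$-tree towards a branch point, and recording the simple elements that bring it back onto itself with the largest overlap. The argument needs no arational trees, band complexes or turning classes.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the following weak form of amenability, also called \emph{exactness}, which is equivalent to Yu's Property~A \cite{Yu,HR}. For a countable set $K$, we view the set $\Prob(K)$ of probability measures on $K$ as a subspace of $\ell^1(K)$.

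\begin{de}[Boundary amenability]
An action of a countable group $\Gamma$ on a compact Hausdorff space $X$ is \emph{amenable} if there are continuous maps $\mu_n:X\to\Prob(\Gamma)$ such that, for each $\gamma\in\Gamma$,
$$\sup_{x\in X}\|\mu_n(\gamma x)-\gamma\mu_n(x)\|_1\to 0.$$
The group $\Gamma$ is \emph{boundary amenable} if it has such an action with $X\neq\emptyset$.
\end{de}

Examples include linear groups \cite{GHW}, hyperbolic groups \cite{Ada}, groups hyperbolic relative to boundary amenable subgroups \cite{Oza}, and mapping class groups \cite{Kid,Ham}. Bestvina, Guirardel and Horbez added $\Out(F_N)$ to this list. Our purpose is to give a simpler proof of their result.

\begin{theo}[{\cite[Theorem 1.2]{BGH}}]\label{main-0}
If a finitely generated group $G$ is free, torsion-free hyperbolic, torsion-free toral relatively hyperbolic, or a right-angled Artin group, then $\Out(G)$ is boundary amenable.
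\end{theo}

\paragraph*{Applications.} As observed in \cite{BGH}, it follows that $\Aut(G)$ is boundary amenable, and that all subgroups of $\Out(G)$ satisfy the Novikov conjecture, by \cite{Yu,HR,Hig}.

\paragraph*{Automorphisms of a free product.} Theorem~\ref{main-0} is deduced from a statement about free products. Let
$$G=G_1*\dots*G_k*F_N,\qquad \calf=\{G_1,\dots,G_k\},$$
where $k,N\geq0$ and the $G_i$ are countable. Write $\Out(G,\Ft)$ for the countable group of outer automorphisms whose representatives agree on each $G_i$ with an inner automorphism of $G$. The main theorem is the following.

\begin{theo}[{\cite[Theorem 1.5]{BGH}}]\label{main}
If $G_1,\dots,G_k$ are boundary amenable, then so is $\Out(G,\Ft)$.
\end{theo}

\paragraph*{On the proof of Theorem~\ref{main}.} Let $X$ be the compactified Outer space of $(G,\calf)$, whose points are actions of $G$ on $\bbR$-trees up to scale. Let $\FF$ be the set of conjugacy classes of proper free factors of $(G,\calf)$. As in \cite{BGH}, a criterion of Ozawa and a short induction reduce Theorem~\ref{main} to the next statement, which is where the work lies.

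\begin{theo}\label{measures}
If $k+N\geq3$, there are Borel maps $\mu_n:X\to\Prob(\FF)$ such that
$$\|\mu_n(\Phi T)-\Phi\mu_n(T)\|_1\to0$$
for every $T\in X$ and every $\Phi\in\Out(G,\Ft)$.
\end{theo}

In \cite{BGH}, non-arational trees are treated with the reduction theory of Reynolds \cite{Rey} and Horbez \cite{Hor2}. For an arational tree $T$, the measures come from the simplicial trees through which a morphism to $T$ factors. This takes a factorization lemma, a finite width statement, and an invariant way of selecting turning classes of morphisms, constructed separately for nongeometric trees, surface trees and the remaining geometric trees. We use none of these steps.

\paragraph*{The finiteness lemma.} Our measures are read off inside $T$. Call an element of $G$ \emph{simple} if it is nonperipheral and lies in a proper free factor. Let $I\subset T$ be an arc whose subarcs have trivial stabilizers. A commutator argument shows that for $\delta>0$, only finitely many $g\in G$ satisfy $|gI\cap I|\geq\delta$. So if some simple element makes $I$ overlap itself, then finitely many simple elements do so with maximal overlap, and they determine a finite subset of $\FF$.

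Now shrink $I$ towards one of its endpoints. Two arcs that leave a point in the same direction eventually give \emph{the same} finite sets, since they have the same short initial subarcs. There are only finitely many orbits of directions at branch points. Averaging over directions and over scales therefore gives almost equivariant measures.

It remains to find a direction at a branch point to which this applies. An elementary folding argument shows that there is one, unless $T$ is a free splitting or a simple element fixes an arc of $T$. In these two cases a canonical finite subset of $\FF$ is directly visible.

\paragraph*{Relation to earlier work.} Beyond basic facts on tree actions, we use two results on the trees in $X$, stated as Theorem~\ref{trees}. Both are also background in \cite{BGH}. From \cite{BGH} we keep the induction, which goes back to Kida \cite{Kid}, the averaging over a logarithmic scale, the Borel coordinates on trees, and the deduction of Theorem~\ref{main-0}. Arguments are included for all of these. We do not recover the further results of \cite{BGH} on amenability of the action on arational trees.

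The individual tools are classical. Shrinking an interval and studying its returns is the idea of Rauzy induction \cite{Rau}, and for surfaces Przytycki and Sabok \cite{PS} obtain eventual coincidence of tails from unicorn paths. The commutator argument is standard for $\bbR$-trees, see \cite{Pau}. Kapovich and Lustig \cite{KL} used the finiteness of the set of orbits of branch directions to study the stabilizer of a single tree. Folds are due to Stallings \cite{Sta} and, for actions on trees, to Bestvina and Feighn \cite{BF}; their use to detect simple elements is in the spirit of Swarup's theorem on cyclic splittings \cite{Swa}. Our contribution is the construction of the measures from returns of shrinking arcs, together with the trichotomy that makes it cover all of $X$.

\paragraph*{Structure of the paper.} Section~\ref{sec-back} collects background. Section~\ref{sec-measures} constructs the measures for trees that have a suitable direction, and Section~\ref{sec-good} proves the trichotomy. The three theorems above are proved in Section~\ref{sec-proof}.

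\section{Background}\label{sec-back}

\subsection{Free products}

We may and do assume that the $G_i$ are nontrivial. An element or subgroup is \emph{peripheral} if it is trivial or conjugate into some $G_i$. A nonperipheral element has infinite cyclic centralizer, and its nonzero powers are nonperipheral.

A \emph{free factor} is a subgroup $A$ such that $G=A*B$ for some $B$, with each $G_i$ conjugate into $A$ or $B$. It is \emph{proper} if it is nonperipheral and different from $G$. We recall some standard consequences of Kurosh's theorem. A free factor has a decomposition
\begin{equation}\label{kurosh}
A=P_1*\dots*P_l*F_M,
\end{equation}
where the $P_j$ are conjugates of distinct members of $\calf$. Every conjugate of a member of $\calf$ that meets $A$ nontrivially is $A$-conjugate to some $P_j$. We set $\calf_{|A}=\{P_1,\dots,P_l\}$ and call $l+M$ the \emph{rank} of $A$. The numbers $l$ and $M$ for $A$ and for $B$ add up to $k$ and $N$. In particular $\FF$ is countable.

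Free factors are malnormal, and the intersection of two free factors is a free factor. So each $g\in G$ lies in a smallest free factor $A(g)$, and $A(g^m)=A(g)$ whenever $g^m\neq1$. The element $g$ is simple exactly when $A(g)$ is proper. Nonzero powers of simple elements are simple.

A \emph{free splitting} is a simplicial $G$-tree with no global fixed point, no inversions, finitely many orbits of edges and trivial edge stabilizers, in which each $G_i$ fixes a vertex. \emph{We do not require it to be minimal.} Its vertex stabilizers are free factors different from $G$.

\subsection{Very small trees}

Here and in Sections~\ref{sec-measures} and~\ref{sec-good} we assume that $k+N\geq3$.

An \emph{arc} of an $\bbR$-tree $T$ is a nondegenerate segment $I$, and $|I|$ is its length. Stabilizers of arcs are pointwise stabilizers, and ``fixing'' means fixing pointwise. A \emph{direction} at $x$ is a component $d$ of $T\setminus\{x\}$. It is \emph{represented} by the oriented arcs $[x,y]$ with $y\in d$, any two of which share an initial subarc. If there are at least three directions at $x$, then $x$ is a \emph{branch point} and these are \emph{branch directions}.

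An isometric action of $G$ on $T$ is \emph{very small} if each $G_i$ fixes a point, tripod stabilizers are trivial, and each nontrivial arc stabilizer is a nonperipheral maximal cyclic subgroup. Let $\|g\|$ denote translation length. \emph{Outer space} is the set of homothety classes of minimal metric free splittings with peripheral vertex stabilizers. Length functions embed it in the projective space of $\bbR^G$, and we let $X$ be its closure there.

\begin{theo}[Horbez \cite{Hor}; Gaboriau--Levitt \cite{GaL} for (2) when $G=F_N$]\label{trees}
\leavevmode
\begin{enumerate}
\item[(1)] The space $X$ is compact, and each of its points is the projective length function of a minimal very small tree.
\item[(2)] A minimal very small tree has finitely many $G$-orbits of branch directions.
\end{enumerate}
\end{theo}

See Theorem~1 and Sections~4 and~6 of \cite{Hor}; in the language of that paper, (2) says that very small trees are tame.

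Since $G$ contains a nonabelian free group and arc stabilizers are cyclic, a tree as in (1) is not a line and has no $G$-fixed end. By \cite{CM}, it is determined by its length function, and there are two hyperbolic elements with disjoint axes. By compactness, there is a finite subset of $G$ on which no length function in $X$ vanishes identically. We scale each tree so that its maximum on this subset is $1$. Thus $X$ is a compact subset of $\bbR^G$, and we identify its points with trees.

The group $\Out(G,\Ft)$ acts on $X$ by homeomorphisms. If $\phi$ represents $\Phi$, the tree $\Phi T$ is characterized by the existence of a homothety $H:T\to\Phi T$ that is \emph{$\phi$-equivariant}, meaning that $H(gx)=\phi(g)H(x)$.

\subsection{Boundary amenability}

Amenable groups and countable linear groups \cite{GHW} are boundary amenable. Among countable groups, the property passes to subgroups, extensions, finite index overgroups, increasing unions and free products \cite{KW,Dyk,BO}. It also passes to quotients by amenable normal subgroups: this is proved in \cite{Now} for finitely generated groups, and follows in general by taking increasing unions.

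\begin{prop}[Ozawa \cite{Oza}, Kida \cite{Kid}]\label{criterion}
Let a countable group $\Gamma$ act on a nonempty compact metrizable space $Z$, and on a countable set $K$ with boundary amenable stabilizers. Suppose that there are Borel maps $\mu_n:Z\to\Prob(K)$ with $\|\mu_n(\gamma z)-\gamma\mu_n(z)\|_1\to0$ for all $\gamma\in\Gamma$ and $z\in Z$. Then $\Gamma$ is boundary amenable.
\end{prop}

\begin{proof}
When the convergence is uniform in $z$, this is \cite[Proposition~11]{Oza}, applied with the Stone--\v Cech compactification of $\Gamma$ as auxiliary space; see \cite[Proposition~C.1]{Kid}. We recall the usual reduction to that case, compare \cite[Proposition~5.2.1]{BO}.

Fix a finite set $E\subset\Gamma$ and $\varepsilon>0$. For $\mu:Z\to\Prob(K)$ put $D_\mu(z)=\sum_{\gamma\in E}\|\mu(\gamma z)-\gamma\mu(z)\|_1$, which is convex in $\mu$. Suppose that no continuous $\mu$ has $D_\mu<\varepsilon$ everywhere. In $C(Z,\bbR)$, separate the open convex set $\{h<\varepsilon\}$ from the convex set of functions that dominate $D_\mu$ for some continuous $\mu$. This gives a probability measure $m$ with $\int D_\mu\,dm\geq\varepsilon$ for all continuous $\mu$. But $\int D_{\mu_n}\,dm\to0$ by dominated convergence, and each $\mu_n$ is a limit of continuous maps $Z\to\Prob(K)$ in $L^1(m+\sum_{\gamma\in E}\gamma_*m)$. This is a contradiction.
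\end{proof}

\section{The finiteness lemma and the construction of the measures}\label{sec-measures}

\subsection{Returns and the finiteness lemma}

\begin{de}[Returns, free arcs, good directions]
Let $T\in X$. A \emph{return} of an arc $I\subset T$ is an element $g\in G$ such that $gI\cap I$ is an arc. An arc is \emph{free} if all its subarcs have trivial stabilizer. A branch direction is \emph{good} if some arc representing it is free, and every arc representing it has a simple return.
\end{de}

Note that a return of a subarc of $I$ is a return of $I$.

\begin{lemma}[Finiteness lemma]\label{finite}
If $I$ is a free arc and $\delta>0$, then only finitely many $g\in G$ satisfy $|gI\cap I|\geq\delta$.
\end{lemma}

\begin{proof}
Suppose that there are infinitely many. Identify $I$ with an interval of $\bbR$. Each of these elements maps a subinterval of length $\delta$ into $I$, by a formula $x\mapsto\pm x+c_g$ with $c_g$ bounded. By the pigeonhole principle, infinitely many of them map one fixed arc $J_0\subset I$ into $I$, with the same sign, and with constants $c_g$ within $|J_0|/4$ of each other. Let $g_0$ be one of these, and put $J=g_0J_0$. The elements $gg_0^{-1}$ form an infinite set $R$, and each $h\in R$ translates $J$ inside $I$ by an amount $t_h$ with $|t_h|\leq|J|/4$.

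For $h,h'\in R$ and $x$ in the middle half of $J$, we have $hh'x=x+t_h+t_{h'}=h'hx$. As $I$ is free, $h$ and $h'$ commute. If $h\neq1$, then $t_h\neq0$ for the same reason. In that case $x,hx,h^2x$ are distinct and aligned in this order, so $h$ is hyperbolic with $\|h\|=|t_h|$.

Thus $R$ lies in the centralizer of a hyperbolic, hence nonperipheral, element. This centralizer is generated by one hyperbolic element, so it contains only finitely many elements of translation length at most $|J|/4$. This is a contradiction.
\end{proof}

\subsection{Probability measures associated to a direction}

Let $I$ be a free arc with a simple return. By Lemma~\ref{finite}, the function $g\mapsto|gI\cap I|$ on the set of simple elements has a maximum, which it attains on a finite set. Let $\nu(I)\in\Prob(\FF)$ be the image of the uniform measure on this set under $g\mapsto[A(g)]$.

The definition is natural. If $\phi$ represents $\Phi\in\Out(G,\Ft)$ and $H:T\to\Phi T$ is a $\phi$-equivariant homothety, then
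\begin{equation}\label{natural}
\nu(H(I))=\Phi\,\nu(I).
\end{equation}
Taking $\phi$ inner gives $\nu(gI)=\nu(I)$ for all $g\in G$.

For an oriented arc $I$ and $t\geq0$, let $I(t)$ be the initial subarc of length $e^{-t}|I|$. If $I$ is free and represents a good direction, then $\nu(I(t))$ is defined for all $t$. It is a Borel function of $t$, because each $|gI(t)\cap I(t)|$ is continuous. For $n\geq1$ we set
$$\nu_n(I)=\frac1n\int_0^n\nu(I(t))\,dt.$$

\begin{lemma}\label{tail}
If two free arcs $I,I'$ represent good directions in the same $G$-orbit, then $\|\nu_n(I)-\nu_n(I')\|_1\to0$.
\end{lemma}

\begin{proof}
After translating $I'$, there are $a,b\geq0$ with $I(a)=I'(b)$. Then $I(a+t)=I'(b+t)$ for all $t\geq0$, so the norm is at most $2(a+b)/n$.
\end{proof}

\subsection{Measurability considerations}\label{sec-borel}

We need to list arcs in a Borel way. This is routine, and we follow \cite[Section~3.3.1]{BGH} for the choice of a base point. If $u,v$ are hyperbolic with axes $C_u,C_v$, then by \cite{CM}
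$$d(C_u,C_v)=\tfrac12\max\{0,\|uv\|-\|u\|-\|v\|\}.$$
Given $T\in X$, let $(a,b)$ be the first pair of hyperbolic elements with disjoint axes in a fixed enumeration of $G^2$. Let $o$ be the point of $C_a$ closest to $C_b$. Then $\{o\}=C_a\cap C_{ab}\cap C_{ba}$, so
$$d(o,go)=\max\{d(C_u,C_{gvg^{-1}}) : u,v\in\{a,ab,ba\}\}$$
is a Borel function of $T$ for each $g\in G$.

Enumerate $G^3\times\bbN$. For each $(p,q,r,m)$ such that the center $c$ of $po,qo,ro$ differs from these three points, put the arc $[c,po](m)$ on a list $I_1,I_2,\dots$. By minimality, every direction of $T$ contains a point of $Go$. So the listed arcs represent branch directions, and each branch direction is represented by arbitrarily short listed arcs.

In any tree, the following hold, the first for $x\in[y,y']$:
\begin{align*}
d(x,z)&=\max\{d(y,z)-d(y,x),\ d(y',z)-d(y',x)\},\\
\bigl|[y,y']\cap[z,z']\bigr|&=\tfrac12\bigl|d(y,z)+d(y',z')-d(y,z')-d(y',z)\bigr|.
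\end{align*}
Hence the distances between endpoints of $gI_i(s)$ and $I_j(t)$, and the length of $gI_i(s)\cap I_j(t)$, are Borel functions of $(T,s,t)$. Each of the following conditions on $T$ is then Borel, being expressed through these functions with countable quantifiers:
\begin{itemize}
\item a given $g$ fixes $I_j$;
\item $I_j$ is free: no $g\neq1$ fixes the terminal points of both $I_j(s)$ and $I_j(t)$, for rational $s\neq t$;
\item $I_j(m)$ has a simple return for every $m\in\bbN$;
\item $I_i$ and $I_j$ represent directions in the same orbit: for some $g$, the arcs $gI_i$ and $I_j$ have the same origin and meet in an arc.
\end{itemize}
Likewise $\nu(I_j(t))$ is a Borel function of $(T,t)$ where it is defined, and so $\nu_n(I_j)$ is a Borel function of $T$.

\subsection{Trees with a good direction}

Let $\Xg\subset X$ be the set of trees that have a good direction. It is invariant under $\Out(G,\Ft)$, and Borel by Section~\ref{sec-borel}.

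\begin{prop}\label{good-measures}
There are Borel maps $\mu_n:\Xg\to\Prob(\FF)$ such that $\|\mu_n(\Phi T)-\Phi\mu_n(T)\|_1\to0$ for all $T\in\Xg$ and $\Phi\in\Out(G,\Ft)$.
\end{prop}

\begin{proof}
By Theorem~\ref{trees}(2), a tree $T\in\Xg$ has a finite number $m\geq1$ of orbits of good directions. For each of them, take the first listed free arc that represents a direction in that orbit. Call these arcs $J_1,\dots,J_m$, and put
$$\mu_n(T)=\frac1m\sum_{j=1}^m\nu_n(J_j).$$
This is Borel by Section~\ref{sec-borel}.

Let $H:T\to\Phi T$ be as in \eqref{natural}. It induces a bijection between the orbits of good directions of the two trees. So the arcs $J'_1,\dots,J'_m$ chosen in $\Phi T$ can be ordered so that $J'_j$ and $H(J_j)$ represent directions in the same orbit. By \eqref{natural},
$$\mu_n(\Phi T)-\Phi\mu_n(T)=\frac1m\sum_{j=1}^m\bigl(\nu_n(J'_j)-\nu_n(H(J_j))\bigr),$$
and this tends to $0$ by Lemma~\ref{tail}.
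\end{proof}

\section{Good directions exist outside two special cases}\label{sec-good}

This section proves the following trichotomy.

\begin{prop}\label{trichotomy}
Let $T\in X$. Then $T$ is a free splitting, or a simple element fixes an arc of $T$, or $T$ has a good direction.
\end{prop}

\subsection{Simple elements in free splittings}

\begin{lemma}\label{edges}
Let $U$ be a free splitting.
\begin{enumerate}
\item[(a)] Suppose that $e$ and $ge$ are distinct edges with a common vertex $w$. Then $g$ fixes $w$ or is hyperbolic in $U$. If $g$ is nonperipheral, it is simple.
\item[(b)] If a segment of $U$ contains three edges in one orbit, then some simple element sends an edge of this segment to another.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $g$ fixes $w$, it lies in the free factor $G_w\neq G$. Otherwise $e=[g^{-1}w,w]$ and $ge=[w,gw]$. Then $g$ is hyperbolic, and it is a stable letter for the loop of $U/G$ determined by $e$, so $\langle g\rangle$ is a free factor of rank $1$.

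(b) Collapse all other orbits of edges. We obtain a tree with one orbit of edges, in which the segment contains three consecutive edges $e,ge,hge$. This tree has diameter at least $3$, so it has no global fixed point and is a free splitting. By (a), we are done unless $g$ and $h$ are both peripheral. In that case $g$ fixes the endpoint $p$ of $ge$ that lies on $e$, and $h$ fixes the other endpoint $q$. Neither fixes any other point, so $hg$ is hyperbolic, hence nonperipheral. Since $k+N\geq3$, it is enough to find a free factor of rank $2$ containing $g$ and $h$.

Let $P\subset G_p$ and $Q\subset G_q$ be the conjugates of members of $\calf$ that contain $g$ and $h$. They are free factors of $G_p$ and $G_q$. If $p$ and $q$ are in different orbits, then $G=G_p*G_q$, and $P*Q$ will do. Otherwise $G=G_p*\langle t\rangle$ for any $t$ with $tp=q$. Choose a decomposition \eqref{kurosh} of $G_p$ with $P_1=P$. After multiplying $t$ on the right by an element of $G_p$, we have $Q=tP_jt^{-1}$ for some $j$. Take $P_1*\langle t\rangle$ if $j=1$, and $P_1*tP_jt^{-1}$ if $j\neq1$.
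\end{proof}

\subsection{Folding}

Fix $T\in X$. An arc of $T$ is \emph{recurrent} if each of its subarcs has a simple return. For example, an arc fixed by a simple element is recurrent.

A \emph{model} of $T$ is a free splitting $U$ with positive edge lengths, together with an equivariant map $f:U\to T$ that is isometric on each edge. A segment of $U$ is \emph{legal} if $f$ is isometric on it; it is then a \emph{lift} of its image. A \emph{quotient} of the model is a model $f':U'\to T$ with a continuous equivariant map $\pi:U\to U'$ such that $f=f'\circ\pi$. The map $\pi$ sends legal segments to legal segments.

Every arc $I\subset T$ lifts to some model. Indeed, take a tree in Outer space, map its vertices equivariantly to $T$, extend linearly, and collapse the edges that are sent to points. With the lengths pulled back from $T$, this is a model, and it maps onto $T$ by minimality. Subdivide it at a preimage of an endpoint of $I$, and attach there a free orbit of new edges mapping to the translates of $I$.

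\begin{lemma}\label{fold}
Suppose that $T$ has no recurrent arc. If $f:U\to T$ is a model and $f(u)=f(u')$, then $u$ and $u'$ are identified in some quotient of the model.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Assume first that there is a point $v$ such that $[v,u]$ and $[v,u']$ are legal. Subdivide so that $u,u',v$ are vertices. The two segments have the same image. If $u\neq u'$, they separate at a vertex $w$, along edges $e,e'$ with, say, $|e|\leq|e'|$. Then $f(e)$ is an initial segment of $f(e')$.

The edges $e,e'$ are in different orbits. Indeed, suppose that $e'=ge$, so that $g$ preserves the arc $f(e)=f(e')$. If $g$ fixes $w$, then it fixes $f(e)$, so it is nonperipheral because $T$ is very small. If not, it is hyperbolic in $U$, and again nonperipheral. By Lemma~\ref{edges}(a), $g$ is simple. So the simple element $g^2$ fixes $f(e)$, and this arc is recurrent, a contradiction.

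Fold $e$ equivariantly onto the initial segment of $e'$ of length $|e|$. The result is a tree \cite{BF}. Since $e,e'$ are in different orbits, its edge stabilizers are trivial and there are no inversions, so it is a quotient model. If $|e|=|e'|$, the number of orbits of edges drops by one. Otherwise it is unchanged: the edge $e'$ becomes the concatenation of $e$ and an edge of length $|e'|-|e|$, to which we pass on the name $e'$. The images of $u,u',v$ are still vertices and the two segments are still legal. So we can repeat this move, without further subdivision, as long as the images of $u$ and $u'$ differ.

Suppose that the process never stops. From some time on, the number $m$ of orbits of edges is constant, and each move subtracts the length of one orbit from that of another. Call an orbit \emph{short} if its length tends to $0$. The subtracted lengths are summable, while the lengths of the orbits that are not short are bounded below. So from some time $n_0$ on, the subtracted edge $e$ is always short. From then on, each move sends every short edge to a concatenation of short edges.

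Let $I\subset T$ be the image of a short edge at time $n_0$. At every later time, $I$ has a lift made of short edges. Hence any subarc $J\subset I$ eventually has a lift containing more than $2m$ edges, three of which lie in one orbit. By Lemma~\ref{edges}(b), $J$ has a simple return. So $I$ is recurrent, a contradiction.

\textbf{Step 2.} In general, there are points $u=u_0,u_1,\dots,u_r=u'$ with each $[u_{i-1},u_i]$ legal. We induct on $r$. If $r\leq1$, then $u=u'$. If $r\geq2$, the center of $f(u_0),f(u_1),f(u_2)$ has preimages $a\in[u_0,u_1]$ and $b\in[u_1,u_2]$. By Step~1 with $v=u_1$, they are identified in a quotient. There, the images of $[u_0,a]$ and $[b,u_2]$ form a single legal segment, so $r$ has decreased.
\end{proof}

\subsection{Proof of the trichotomy}

\begin{proof}[Proof of Proposition~\ref{trichotomy}]
Assume that $T$ is not a free splitting and that no simple element fixes an arc.

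\medskip\noindent
\textbf{Case 1: $T$ has a recurrent arc.} We claim that an arc $J$ with a simple return $g$ has trivial stabilizer and contains a branch point.

Suppose that its stabilizer $C$ is nontrivial. The maximal cyclic subgroups $C$ and $gCg^{-1}$ both lie in the cyclic stabilizer of $J\cap gJ$, so they are equal. Then $g^2$ centralizes $C$, hence lies in $C$, and is a simple element fixing an arc. This is excluded.

Suppose that $J$ contains no branch point. Then $\bigcup_{n\in\bbZ}g^nJ$ is a $g$-invariant subtree without branch points of $T$, so it is isometric to an interval of $\bbR$. It is not a line, since such a line would be all of $T$. So $g^2$ fixes it, which is again excluded.

By the claim, a recurrent arc is free and contains a branch point. A direction at this point along the arc is good.

\medskip\noindent
\textbf{Case 2: $T$ has no recurrent arc.} Let $J\subset I$ be arcs, and let $E\subset G$ be a finite set with $gJ\subset I$ for all $g\in E$. Lift $I$ to a model, and write $\tilde x$ for the lift of a point $x\in I$. Applying Lemma~\ref{fold} finitely many times, we get a model in which
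\begin{equation}\label{lift}
g\tilde x=\widetilde{gx}\quad\text{for all $g\in E$ and both endpoints $x$ of $J$.}
\end{equation}
In particular, an element fixing an arc of $T$ fixes an arc in some model, and is trivial. So all arcs of $T$ are free.

Being minimal and not a line, $T$ is the convex hull of its branch points. If the distances between distinct branch points were bounded below, then $T$ would be simplicial, with trivial edge stabilizers and finitely many orbits of edges. After subdivision it would be a free splitting. So there are arbitrarily close pairs of branch points. By Theorem~\ref{trees}(2), some direction $d$ at a branch point $x$ contains branch points $y_n\to x$. We show that $d$ is good.

Let $I=[x,y]$ represent $d$. The projections of the $y_n$ to $I$ differ from $x$ and converge to $x$, and for large $n$ they are branch points. So the interior of $I$ contains infinitely many branch points. By Theorem~\ref{trees}(2) again, the directions pointing towards $y$ at three of them lie in one orbit. Hence there are an arc $J\subset I$ and distinct elements $1,g,h$ with $gJ,hJ\subset I$. Take a model satisfying \eqref{lift} for $E=\{g,h\}$, subdivided so that the lift of $J$ contains an edge $e$. Then $e,ge,he$ are three distinct edges in the lift of $I$. By Lemma~\ref{edges}(b), $I$ has a simple return.
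\end{proof}

\section{Proof of the main theorem and applications}\label{sec-proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{measures}]
Let $\Xs\subset X$ be the set of free splittings, and $\Xf$ the set of trees in which a simple element fixes an arc. These sets are invariant and disjoint. We show that they are Borel, and assign to each of their points a nonempty finite set $S(T)\subset\FF$, in a Borel and equivariant way.

For $T\in\Xs$, collapse all orbits of edges but one, in every possible way. Let $S(T)$ consist of the conjugacy classes of the nonperipheral vertex stabilizers of the resulting trees. These trees have no global fixed point because $T$ is minimal, and each has a vertex stabilizer of rank at least $2$ because $k+N\geq3$. So $S(T)$ is a nonempty finite subset of $\FF$. Up to changing edge lengths, there are countably many minimal free splittings. Varying the lengths of one of them gives a $\sigma$-compact subset of $X$ on which $S$ is constant. So $\Xs$ and $S$ are Borel.

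For $T\in\Xf$, let $S(T)$ be the set of classes $[A(g)]$, where $g$ is simple and fixes an arc. The fixed subtree of such a $g$ is not all of $T$, since tripod stabilizers are trivial. Let $x$ be the projection to this subtree of a point $y$ outside it. The directions at $x$ towards $y$, towards $gy$, and along an arc fixed by $g$ are distinct. So $g$ fixes an arc representing a branch direction. Two simple elements that do so for the same direction fix a common arc, so they lie in a cyclic group and have the same smallest free factor. Thus $S(T)$ is finite by Theorem~\ref{trees}(2). We have also shown that a simple element fixes an arc exactly when it fixes one of the arcs listed in Section~\ref{sec-borel}. So $\Xf$ and $S$ are Borel.

On $\Xs\cup\Xf$, let $\mu_n(T)$ be the uniform measure on $S(T)$. By Proposition~\ref{trichotomy}, the complement is contained in $\Xg$, and there we use the maps of Proposition~\ref{good-measures}.
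\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Gamma=\Out(G,\Ft)$. We induct on $\xi(G,\calf)=k+2N$.

If $k+N\leq1$, then $\Gamma$ is finite. If $(k,N)=(0,2)$, then $\Gamma=\GL_2(\bbZ)$. If $(k,N)=(2,0)$, then $\Gamma$ is isomorphic to $G_1/Z(G_1)\times G_2/Z(G_2)$. If $(k,N)=(1,1)$, it has a subgroup of index $2$ isomorphic to the quotient of $G_1\times G_1$ by the diagonal copy of $Z(G_1)$. See \cite{Lev} for the last two descriptions. All these groups are boundary amenable.

Now let $k+N\geq3$. By Theorem~\ref{measures} and Proposition~\ref{criterion}, it suffices to show that the stabilizer in $\Gamma$ of each $[A]\in\FF$ is boundary amenable. Since $A$ is malnormal, restriction to $A$ defines a homomorphism from this stabilizer to $\Out(A,\calf_{|A}^{(\mathrm t)})$. Its kernel lies in $\Out(G,\calf'^{(\mathrm t)})$, where $\calf'$ consists of $A$ and suitable conjugates of those $G_i$ that are not conjugate into $A$. The group $A$ is boundary amenable by \eqref{kurosh}. Because $A$ is proper, we have $2\leq\xi(A,\calf_{|A})<\xi(G,\calf)$, and therefore
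$$\xi(G,\calf')=\xi(G,\calf)-\xi(A,\calf_{|A})+1<\xi(G,\calf).$$
By induction, the image and the kernel are boundary amenable. Hence so is the stabilizer.
\end{proof}

The case $k=0$ gives Theorem~\ref{main-0} for free groups. The other cases are deduced as in \cite[Section~5]{BGH}, using the following consequence.

\begin{cor}\label{grushko}
Let $G=G_1*\dots*G_k*F_N$ be finitely generated, with each $G_i$ freely indecomposable and not infinite cyclic. If all the groups $G_i$ and $\Out(G_i)$ are boundary amenable, then so is $\Out(G)$.
\end{cor}

\begin{proof}
The group $\Out(G)$ permutes the conjugacy classes of the $G_i$. So a subgroup of finite index maps to $\prod_i\Out(G_i)$ with kernel $\Out(G,\Ft)$, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Automorphisms of toral relatively hyperbolic groups}

Let $G$ be torsion-free and hyperbolic relative to finitely many finitely generated abelian subgroups; this includes torsion-free hyperbolic groups. The noncyclic factors in its Grushko decomposition are one-ended groups of the same kind, and are boundary amenable by \cite{Oza}. By Corollary~\ref{grushko}, we may assume that $G$ is one-ended.

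Then, by \cite[Theorem~1.4]{GL}, a finite index subgroup of $\Out(G)$ maps with abelian kernel to a finite product of mapping class groups of compact surfaces and subgroups of groups $\GL_r(\bbZ)$. Mapping class groups of orientable surfaces are boundary amenable \cite{Kid,Ham}, and the nonorientable case follows by lifting to the orientation cover. So $\Out(G)$ is boundary amenable.

\subsection{Automorphisms of right-angled Artin groups}

Let $G$ be the right-angled Artin group of a finite graph. We induct on the number of vertices. If the graph is disconnected, its components give a Grushko decomposition of $G$. The factors are linear, so Corollary~\ref{grushko} and the induction hypothesis apply.

If the graph is connected, then by \cite[Theorem~4.2 and Proposition~4.4]{CV} a finite index subgroup of $\Out(G)$ maps with abelian kernel to a finite product of groups, each of which is some $\GL_r(\bbZ)$ or the outer automorphism group of the right-angled Artin group of a proper subgraph. So $\Out(G)$ is boundary amenable by induction. This completes the proof of Theorem~\ref{main-0}.\qed

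\end{document}
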